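\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\textup{(div)}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title[Rokhlin properties of minimal automorphism groups]{Automorphism groups
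of measures on the Cantor space: Rokhlin properties of minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among all automorphism groups of (semigroup-valued) measures that act minimally
on the Cantor space, we determine those with a dense conjugacy class, those with
a co-meager one, and those with ample generics. The groups considered are
exactly the minimal closed full groups. A dense conjugacy class forces dynamical
comparison, and it exists iff comparison holds together with a divisibility
condition on the group $K$ of coinvariants. Given a dense class, a co-meager one
exists iff the group preserves a probability measure or is the whole
homeomorphism group. Ample generics exist iff, in addition, $K$ is torsion-free.
In particular, no $\QQ$-filling measure has the strong Rokhlin property, which
answers a question of Niemiec in the negative. For a probability measure whose
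automorphism group is minimal, one dense conjugacy class already implies that
this group has ample generics and is the closure of the full group of a minimal
homeomorphism.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A Polish group $H$ has the \emph{Rokhlin property} if one of its conjugacy
classes is dense, and the \emph{strong Rokhlin property} if one of them is
co-meager. It has \emph{ample generics} if, for every $n$, the diagonal
conjugation action on $H^n$ has a co-meager orbit; for $n=2$ the members of such
an orbit are called \emph{generic pairs}.

For groups acting on the Cantor space $X$ these properties have been established
one family at a time. The group $\Homeo(X)$ has the strong Rokhlin property
\cite{KR,AGW} and, by a theorem of Kwiatkowska \cite{Kw}, ample generics. The
homeomorphisms preserving the Haar measure also form a group with ample generics
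\cite{KR}. Akin \cite{Ak} obtained a co-meager class for good measures whose
clopen values generate a $\QQ$-vector space (see also \cite{IM16}). Doucha,
Kwietniak, Malicki and Niemiec \cite{DKMN} decided both Rokhlin properties for
good measures with rational clopen values. Niemiec \cite{N} then introduced
homogeneous measures with values in arbitrary Abelian semigroups, and called
them \emph{supersolid} when their automorphism groups act minimally. He found
supersolid probability measures that are not good and whose groups have the
Rokhlin property. His work is driven by the question of which measures share
the dynamical and generic properties of good ones. We answer this question for
all measures whose automorphism groups act minimally.

The automorphism groups of semigroup-valued measures are precisely the closed
full subgroups of $\Homeo(X)$ (Remark~\ref{rem:super}). To such a group $H$ one
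attaches its \emph{group of coinvariants} with a distinguished element,
\[
K=C(X,\ZZ)/\langle f-f\circ h\colon f\in C(X,\ZZ),\ h\in H\rangle,\qquad
u=\text{the class of }1_X.
\]
The relevant arithmetic condition is
\begin{itemize}
\item[\Div] for every prime $p$ with $u\in pK$, multiplication by $p$ is a
bijection of $K$.
\end{itemize}
Our main result is the following classification.

\begin{thmx}\label{thm:main}
Let $H$ be a closed full group acting minimally on the Cantor space.
\begin{enumerate}[\upshape(A)]
\item $H$ has the Rokhlin property iff it has dynamical comparison and satisfies
\Div.
\item $H$ has the strong Rokhlin property iff it has the Rokhlin property and
either preserves a Borel probability measure or equals $\Homeo(X)$.
\item The following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $H$ has a generic pair;
\item $H$ has ample generics;
\item $H$ has the strong Rokhlin property and $K$ is torsion-free;
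\item $H=\Homeo(X)$, or $H$ satisfies \Div\ and is the closure of the
topological full group of a minimal homeomorphism.
\end{enumerate}
\end{enumerate}
\end{thmx}

Comparison is a conclusion here. It can fail for minimal actions, as Boldrini
and Prasad have shown \cite{BP}. The three classes of groups in the theorem are
distinct (Examples~\ref{exm:filling} and~\ref{exm:torsion}). We also obtain the
following results, which address the three problems posed in \cite{N}.
\begin{itemize}
\item Corollary~\ref{cor:prob}: for a probability measure $\mu$ with $\Aut(\mu)$
minimal, the Rokhlin property implies ample generics. It also implies that
$\Aut(\mu)$ is the closure of the full group of a minimal homeomorphism, a
conclusion which is equivalent to comparison (cf.\ \cite[Problem~7.12]{N}).
\item Corollary~\ref{cor:amen}, which decides all three properties for the
closure of the topological full group of any minimal Cantor action of an
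amenable group.
\item Example~\ref{exm:filling}: a $G$-filling measure has the strong Rokhlin
property only when $G$ is trivial. So \cite[Problem~9.11]{N} has a negative
answer.
\item Proposition~\ref{pro:goodlike}, a short complement that solves
\cite[Problem~9.12]{N} on good-like measures.
\end{itemize}

Several ingredients come from earlier work. We use the theory of clopen type
semigroups in the form given by Melleray \cite{Me}, which rests on the notion of
weak comparability of Ara and Pardo \cite{AP}. Our diagrams are the matrices of
\cite{DKMN,N}, taken for several generators. The necessity of \Div\ is
essentially contained in \cite{N}. For $\Homeo(X)$ itself we quote \cite{Kw}.
The main new points are the derivation of comparison from one dense conjugacy
class, the amalgamation argument of Section~\ref{sec:finite}, and two
obstructions to genericity. The first obstruction comes from torsion in $K$. The
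second is the phase with which a non-zero flux enters an attractor.

Section~\ref{sec:prelim} describes the measure attached to a closed full group.
Section~\ref{sec:necessary} proves the necessity in part (A), and
Section~\ref{sec:diagrams} sets up the combinatorics. Groups with an invariant
probability measure are treated in Sections~\ref{sec:finite}
and~\ref{sec:torsion}, and the remaining ones in Section~\ref{sec:infinite}. The
last section completes the proof of Theorem~\ref{thm:main}, gives the
applications, and ends with two open problems.

\subsection*{Notation and terminology}
A \emph{partition} of a clopen set is a finite partition into non-empty clopen
sets, called \emph{cells}. A \emph{measure} with values in an Abelian semigroup
with zero is a finitely additive function on the clopen subsets of $X$ that
vanishes at $\varnothing$. We write $\Aut(\mu)$ for the group of homeomorphisms
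preserving a measure $\mu$. The group $\Homeo(X)$ carries the uniform topology.

An \emph{$H$-map} is a homeomorphism between two clopen sets that agrees near
each point with an element of $H$. The group $H$ is \emph{full} if it contains
every $H$-map of $X$ onto $X$. The \emph{topological full group} $[[\Gamma]]$ of
an action of a group $\Gamma$ is the least full group containing that action;
its closure is again full. For a homeomorphism $h$, the group $[h]$ consists of
the homeomorphisms that map each point into its $h$-orbit.

Unless stated otherwise, \emph{$H$ is a closed full group acting minimally on
$X$.} For a partition $\cA$ of $X$, let $H_\cA$ be the group of those $h\in H$
that map each cell onto itself. These subgroups form a base at the identity. The
free group on generators indexed by $s=1,\dots,n$ is denoted by $\FF_n$.

\section{Closed full groups and their measures}\label{sec:prelim}

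For a clopen set $A$ let $m(A)\in K$ be the class of $1_A$. Thus $m$ is the
universal $H$-invariant group-valued measure of \cite[Section~7]{N}, and
$m(X)=u$. Let $\Delta$ be the compact set of $H$-invariant Borel probability
measures. By integration, each $x\in K$ defines a continuous function $\hat x$
on $\Delta$. Put
\[
P=\{x\in K\colon \hat x(\nu)>0\text{ for all }\nu\in\Delta\}.
\]
If $\Delta=\varnothing$, then $P=K$. Otherwise we also put $\|x\|=\max|\hat x|$.

The \emph{type semigroup} $T$ consists of the compact open subsets of
$X\times\NN$ modulo equidecomposability by elements of $H$ and permutations of
$\NN$. Addition is induced by disjoint union, and $a\le b$ means that $b=a+c$
for some $c$. Let $[A]$ be the type of a clopen set $A\subset X$. The following
facts are immediate from the definition.
\begin{itemize}
\item $[A]=[B]$ iff some $H$-map takes $A$ onto $B$.
\item If $[A]$ is a sum of non-zero types $a_i$, then $A$ has a partition into
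sets of types $a_i$.
\item $T$ has \emph{refinement}: if $\sum_i a_i=\sum_j b_j$, then the $a_i$ and
the $b_j$ are the row and column sums of a matrix over $T$.
\end{itemize}
There is a natural homomorphism $T\to K$, and we write $\hat a$ also for
$a\in T$. None of $T$, $K$, $\Delta$ changes when $H$ is replaced by a countable
dense subgroup. Hence results about actions of countable groups apply to $H$.

\begin{remark}\label{rem:super}
Every group $\Aut(\mu)$ is closed and full. Conversely, let $H$ be closed and
full. If two partitions of $X$ have corresponding cells of equal type, then
gluing $H$-maps gives an element of $H$ that carries one to the other. So the
measure $A\mapsto[A]$ is homogeneous, and its automorphism group is
$\overline H=H$. The groups in Theorem~\ref{thm:main} are therefore exactly the
automorphism groups of supersolid measures.
\end{remark}

\begin{lemma}\label{lem:tower}
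Let $C\subset A$ be non-empty clopen sets. There are $f\in H$, a partition
$C_1,\dots,C_k$ of $C$ and integers $n_i\ge1$ such that $f^{n_i}C_i=C_i$ and the
sets $f^jC_i$ $(0\le j<n_i)$ form a partition of $A$. In particular,
$m(A)=\sum_i n_i\,m(C_i)$.
\end{lemma}

\begin{proof}
By minimality and compactness, $A\setminus C$ is a disjoint union of finitely
many clopen sets $B_t$ with $h_tB_t\subset C$ for some $h_t\in H$. Let the $C_i$
be the atoms of the algebra of subsets of $C$ generated by the sets $h_tB_t$.
The tower over $C_i$ consists of $C_i$ and the sets $h_t^{-1}C_i$ with
$C_i\subset h_tB_t$. These towers partition $A$. By fullness, some $f\in H$
permutes the levels of each tower cyclically.
\end{proof}

\begin{definition}
$H$ has (\emph{dynamical}) \emph{comparison} if $[A]\le[B]$ for all non-empty
clopen sets $A,B$ such that $\nu(A)<\nu(B)$ for every $\nu\in\Delta$.
\end{definition}

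We quote the following from \cite[Propositions~2.5, 2.15, 2.18 and~2.20]{Me}.

\begin{theorem}\label{thm:me}
The following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $H$ has comparison;
\item $a\le b$ for all non-zero $a,b\in T$ with $\hat a<\hat b$ on $\Delta$;
\item for every non-zero $a\in T$ there is $k\ge1$ such that, for all $b\in T$,
$kb\le[X]$ implies $b\le a$.
\end{enumerate}
If they hold and $\Delta\ne\varnothing$, then the map $T\to K$ is injective.
\end{theorem}

\begin{proposition}\label{pro:structure}
Assume $H$ has comparison. Then $T\setminus\{0\}$ is mapped bijectively onto
$P$. Moreover:
\begin{enumerate}[\upshape(S1)]
\item if $A\neq\varnothing$ is clopen and $m(A)=x_1+\dots+x_k$ with $x_i\in P$,
then $A$ has a partition into sets of measures $x_i$;
\item any two non-empty clopen sets with the same measure $m$ are related by an
$H$-map; in particular, $m$ is homogeneous and $H=\Aut(m)$.
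\end{enumerate}
If $\Delta\ne\varnothing$, then also:
\begin{enumerate}[\upshape(S1)]\setcounter{enumi}{2}
\item $P$ has elements of arbitrarily small norm, and for all $x\in K$, $N\ge1$
and $\delta>0$ there is $y\in K$ with $\|x-Ny\|<\delta$;
\item if $x_1+\dots+x_k=y_1+\dots+y_l$ with all terms in $P$, then the $x_i$ and
the $y_j$ are the row and column sums of a matrix with all entries in $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta\ne\varnothing$. Invariant measures have full support, so non-zero
types are sent into $P$. Each $x\in P$ is the difference of the images of two
non-zero types $b$ and $a$ with $\hat a<\hat b$. By Theorem~\ref{thm:me},
$b=a+c$, and $c$ is a non-zero type with image $x$. Injectivity is part of the
same theorem.

Let $\Delta=\varnothing$. Then $2a\le b$ for all non-zero $a,b$. So each
equation $a+c=b$ is solvable in $T\setminus\{0\}$, and this semigroup is a
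group. Its image in $K$ is a subgroup containing all $m(A)$, hence equals $K$.
The type, with $\varnothing$ sent to the neutral element, is an invariant
measure with values in this group. It therefore factors through $K$, which gives
injectivity.

Items (S1) and (S2) now follow from the properties of $T$ listed above. For
(S3), note that all orbits are infinite. So every non-empty clopen set $A$
contains non-empty clopen sets $C$ with arbitrarily many disjoint translates,
and then $\|m(C)\|$ is arbitrarily small. It suffices to approximate $x=m(A)$.
With the notation of Lemma~\ref{lem:tower}, the element
$y=\sum_i\lfloor n_i/N\rfloor m(C_i)$ satisfies $\|x-Ny\|\le N\|m(C)\|$. For
(S4), choose $\eps\in P$ so small that all $x_i-l\eps$ and $y_j-k\eps$ lie in
$P$. Apply refinement in $T$ to these elements, and add $\eps$ to every entry of
the resulting matrix.
\end{proof}

\section{Consequences of the Rokhlin property}\label{sec:necessary}

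An element with dense conjugacy class belongs to every non-empty open
conjugation-invariant subset of $H$. Both results of this section come from this
observation.

\begin{theorem}\label{thm:comparison}
If $H$ has the Rokhlin property, then it has comparison.
\end{theorem}

\begin{proof}
We verify condition (iii) of Theorem~\ref{thm:me}. Fix $a\ne0$ and a non-empty
clopen set $C$ with $[C]\le a$. Apply Lemma~\ref{lem:tower} with $A=X$, and let
$k=\max n_i$. The set of all $g\in H$ such that
\begin{equation}\label{eq:cover}
X=C'\cup g^{-1}C'\cup\dots\cup g^{-(k-1)}C'
\quad\text{for some clopen }C'\text{ with }[C']=[C]
\end{equation}
is open and conjugation-invariant, and it contains $f$.

Now let $b\ne0$ satisfy $kb\le[X]$. Then $X$ contains $k$ disjoint clopen sets
of type $b$, and some element of $H$ permutes them cyclically. So the set of all
$g\in H$ such that
\begin{equation}\label{eq:pack}
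B,gB,\dots,g^{k-1}B\text{ are pairwise disjoint for some clopen }B
\text{ with }[B]=b
\end{equation}
is also non-empty, open and conjugation-invariant.

Take $g$ satisfying both conditions. Send $x\in B$ to $g^ix$, where $i<k$ is the
least index with $g^ix\in C'$. This map is defined on all of $B$ by
\eqref{eq:cover}, and it is injective by \eqref{eq:pack}. It is an $H$-map into
$C'$. Hence $b\le[C]\le a$.
\end{proof}

The next proof follows \cite[Lemmas~8.10 and~8.15]{N}.

\begin{proposition}\label{pro:div}
If $H$ has the Rokhlin property, then it satisfies \Div.
\end{proposition}

\begin{proof}
Let $g$ have a dense conjugacy class and let $u=pv$. Then $v\in P$. By
Theorem~\ref{thm:comparison}, (S1) and (S2), some element of $H$ cyclically
permutes a partition of $X$ into $p$ cells of measure $v$. Hence so does $g$;
let $(B_i)_{i\in\ZZ/p\ZZ}$ be such a partition, with $gB_i=B_{i+1}$.

Similarly, for each clopen set $A$ there is a $g$-invariant clopen set $A'$ with
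$m(A')=m(A)$. Then $m(A)=p\,m(A'\cap B_0)$. So $K=pK$.

If $pt=0$, then $u=p(v+t)$. Thus $g$ also cyclically permutes a partition
$(B_i')$ into cells of measure $v+t$. We get
\[
v=\sum_i m(B_0\cap B'_i)=\sum_i m(B_{-i}\cap B_0')=v+t,
\]
and so $t=0$.
\end{proof}

\section{Diagrams}\label{sec:diagrams}

Throughout Sections~\ref{sec:diagrams}--\ref{sec:infinite} we assume that
\emph{$H$ has comparison}.

\begin{definition}
An \emph{$n$-diagram} $D$ consists of a finite set $V$ of vertices, sets of edges
$E_1,\dots,E_n\subset V\times V$, and a weight $w\colon I\to P$, where
$I=V\sqcup E_1\sqcup\dots\sqcup E_n$. We require that $\sum_{v\in V}w(v)=u$,
that both projections $E_s\to V$ are onto, and that
\begin{equation}\label{eq:balance}
w(v)=\sum_{e\in E_s\text{ leaving }v}w(e)=\sum_{e\in E_s\text{ entering }v}w(e)
\qquad(v\in V,\ 1\le s\le n).
\end{equation}
A \emph{morphism} $D'\to D$ is a map $V'\to V$ that takes each $E_s'$ onto $E_s$
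and pushes $w'$ forward to $w$. We then call $D'$ a \emph{refinement} of $D$.

A \emph{frame} for $D$ is a partition $\cA=(A_v)_{v\in V}$ of $X$ with
$m(A_v)=w(v)$. Let $U(D,\cA)$ be the set of all $(g_1,\dots,g_n)\in H^n$ with
the following property: $A_v\cap g_s^{-1}A_{v'}$ is non-empty exactly when
$e=(v,v')$ belongs to $E_s$, and in that case it has measure $w(e)$.
\end{definition}

\begin{lemma}\label{lem:real}
\begin{enumerate}[\upshape(a)]
\item Every diagram has a frame, and each set $U(D,\cA)$ is open and non-empty.
\item The sets $U(D,\cA)$ form a base of $H^n$, even if $\cA$ is required to
refine a given partition. If $\cA'$ refines $\cA$ and $U(D',\cA')$ meets
$U(D,\cA)$, then inclusion of cells is a morphism $D'\to D$.
\item If $\pi\colon D'\to D$ is a morphism and $\cA$ is a frame for $D$, then
$D'$ has a frame $\cA'$ with $A'_v\subset A_{\pi(v)}$ for all $v$. For any such
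frame, $U(D',\cA')\subset U(D,\cA)$.
\item If $\cA$ and $\cA'$ are frames for $D$, then some $h\in H$ maps each $A_v$
onto $A_v'$, and $h$ conjugates $U(D,\cA)$ onto $U(D,\cA')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Frames exist by (S1), and openness is clear. Fix $s$. Split each $A_v$ according
to the weights of the edges of $E_s$ leaving $v$, and a second time according to
the weights of those entering $v$. By (S2), the two pieces assigned to an edge
are related by an $H$-map. These maps glue to an element $g_s\in H$, which
proves (a).

Each tuple $g$ and each partition $\cA$ determine a diagram $D$ with
$g\in U(D,\cA)$. If $\cA$ refines $\cP$ and all $g_s\cP$, then every
$f\in U(D,\cA)$ satisfies $f_sA=g_sA$ for $A\in\cP$. This gives the first claim
of (b), and the second follows from additivity. Items (c) and (d) follow from
(S1) and (S2), respectively.
\end{proof}

We use the following criterion of Rosendal; see \cite[Proposition~3.2]{BMT}.

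\begin{theorem}\label{thm:ros}
The space $H^n$ has a co-meager orbit iff it has a dense orbit and the following
holds. For each partition $\cP$ of $X$ and each non-empty open $U\subset H^n$
there is a non-empty open $U'\subset U$ such that, for all non-empty open
$W_1,W_2\subset U'$, some $H_\cP$-conjugate of $W_1$ meets $W_2$.
\end{theorem}

The next lemma is the form that joint embedding and weak amalgamation \cite{KR}
take in our setting.

\begin{lemma}\label{lem:crit}
If any two $n$-diagrams have a common refinement, then $H^n$ has a dense orbit.
Suppose, in addition, that each $n$-diagram $D$ has a refinement $D'$ with the
following property: any two refinements $D_1,D_2$ of $D'$ have a common
refinement $D_3$ for which the two resulting morphisms $D_3\to D$ coincide. Then
$H^n$ has a co-meager orbit.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:real}, the first hypothesis makes the action on $H^n$
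topologically transitive. So there is a dense orbit.

Given $\cP$ and $U$, choose $U(D,\cA)\subset U$ with $\cA$ refining $\cP$. Let
$U'=U(D',\cA')$ be as in Lemma~\ref{lem:real}(c). Non-empty open sets
$W_i\subset U'$ contain sets $U(D_i,\cA_i)$ with $\cA_i$ refining $\cA'$. Take
two frames for $D_3$, one refining $\cA_1$ and the other refining $\cA_2$ as in
Lemma~\ref{lem:real}(c). Let $h\in H$ carry the first frame to the second. The
two morphisms $D_3\to D$ coincide, so $h\in H_\cA\subset H_\cP$. Finally,
$hW_1h^{-1}$ meets $W_2$.
\end{proof}

We need some further terminology. A \emph{circulation} on a finite directed
graph is a function on the edges for which the incoming and outgoing sums agree
at each vertex. A circulation with values in an Abelian group is a linear
combination, with coefficients in that group, of integer circulations: use the
fundamental cycles of a spanning forest.

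For a diagram $D$, let $L\subset\ZZ^I$ be the group of integer solutions of
\eqref{eq:balance}. A \emph{finite set over $D$} is a non-empty finite
$\FF_n$-set $Y$ together with a map $\theta\colon Y\to V$ such that
$(\theta(y),\theta(sy))\in E_s$ for all $y$ and $s$. Counting the points over
each vertex and each edge gives its \emph{count vector} $z(Y)\in L\cap\NN^I$.

Every non-zero $z\in L\cap\NN^I$ is a count vector. Indeed, put $z(v)$ points
over $v$. For each $s$, split them into blocks of sizes $z(e)$, once for the
edges of $E_s$ leaving $v$ and once for those entering $v$. Then let $s$ map the
first block of each edge bijectively onto its second block.

Finally, let $R$ be the subring of $\QQ$ generated by the inverses of all primes
that act bijectively on $K$. Then $K$ is an $R$-module, and \Div\ says that
\begin{equation}\label{eq:R}
u\in dK,\ d\ge1\quad\Longrightarrow\quad d\text{ is invertible in }R.
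\end{equation}

\section{Co-meager conjugacy classes for groups with an invariant measure}
\label{sec:finite}

In this section $\Delta\ne\varnothing$. Our goal is

\begin{theorem}\label{thm:finite}
Assume \Div. If $n=1$ or $K$ is torsion-free, then $H^n$ has a co-meager orbit.
\end{theorem}

Call a diagram \emph{periodic} if each $E_s$ is the graph of a permutation. A
periodic diagram is thus a finite $\FF_n$-set with an invariant $P$-valued
weight of total mass $u$. Morphisms of periodic diagrams are the equivariant
maps that push weights forward.

The proof of the theorem needs two lemmas. The first one extends
\cite[Corollary~4.2]{DKMN}. In the torsion-free case it is closely related to
Melleray's theorem on dense locally finite subgroups \cite{Me}.

\begin{lemma}\label{lem:periodic}
If $n=1$ or $K$ is torsion-free, then every $n$-diagram has a periodic
refinement.
\end{lemma}

\begin{proof}
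It suffices to write the weight $w\in P^I$ as a finite sum of vectors $zx$ with
$z\in L\cap\NN^I$ and $x\in P$. Indeed, for each non-zero summand take a finite
set over $D$ with count vector $z$, and give its points the weight $x$. The
disjoint union of these sets is a periodic refinement of $D$.

First note that $w$ lies in the subgroup $L\otimes K$ of $K^I$. For torsion-free
$K$ this follows from flatness. For $n=1$ it follows from the description of
circulations given above.

Let $\bar K$ be the quotient of $K$ by its torsion subgroup. Adding a torsion
element does not change $\hat x$, so it preserves $P$. The image of
$P\cup\{0\}$ makes $\bar K$ a directed unperforated ordered group. It has the
Riesz property by (S4), because an equality of sums in $\bar K$ lifts to $K$
after one term is changed by a torsion element. By the Effros--Handelman--Shen
theorem \cite{EHS}, $\bar K$ is a direct limit of groups $\ZZ^k$ with their
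coordinatewise orders. At some stage of this limit the images of the weights
have non-negative preimages that satisfy \eqref{eq:balance}. Hence there are
$z_j\in L\cap\NN^I$ and $x_j\in P$ such that all entries of
\[
r=w-\sum_j z_jx_j
\]
are torsion elements. No entry of $w$ is torsion, so all entries of
$z=\sum_jz_j$ are positive.

Let $b_1,\dots,b_d$ be a basis of $L$. Since $r\in L\otimes K$ and $L$ is a
direct summand of $\ZZ^I$, we have $r=\sum_kb_kt_k$ with torsion elements $t_k$.
Choose $N$ such that $Nz\pm b_k\in\NN^I$ for all $k$. For any $\eps\in P$,
\[
w=\sum_jz_j\Bigl(x_j-N\sum_k(2\eps+t_k)\Bigr)
+\sum_k\bigl((Nz+b_k)(\eps+t_k)+(Nz-b_k)\eps\bigr).
\]
If $\|\eps\|$ is small enough, this decomposition has the required form.
\end{proof}

Let $D_1\to D_0$ be a morphism of periodic diagrams. The \emph{degree} of an
orbit $O'\subset V_1$ lying over an orbit $O\subset V_0$ is $|O'|/|O|$. Call the
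morphism \emph{primitive} if, for each $O$, the greatest common divisor of the
degrees of the orbits over $O$ is invertible in $R$.

\begin{lemma}\label{lem:amalg}
Let $D_1\to D_0$ and $D_2\to D_0$ be primitive morphisms of periodic diagrams.
Then the $\FF_n$-set $V_3=V_1\times_{V_0}V_2$ carries the structure of a
periodic diagram for which both projections are morphisms.
\end{lemma}

\begin{proof}
By primitivity and B\'ezout's identity, there are invariant functions
$\rho_i\colon V_i\to R$ whose sum over each fibre of $V_i\to V_0$ is $1$. Let
$a_i\colon V_i\to K$ $(i=1,2)$ be invariant functions with the same push-forward
$a_0$ to $V_0$. For $(v_1,v_2)\in V_3$ lying over $v_0$, put
\begin{equation}\label{eq:J}
J(a_1,a_2)(v_1,v_2)=\rho_2(v_2)a_1(v_1)+\rho_1(v_1)a_2(v_2)
-\rho_1(v_1)\rho_2(v_2)a_0(v_0).
\end{equation}
The function $J(a_1,a_2)$ is invariant, and its two marginals are $a_1$ and
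$a_2$. Its values have norm at most $c_1\max_{i,v}\|a_i(v)\|$, where $c_1$ does
not depend on $a_1$ and $a_2$. They need not lie in $P$, so we use $J$ only to
correct a positive approximate solution.

Fix an orbit $O\subset V_0$. The total weights of the orbits $O'\subset V_1$
over $O$ have the same sum as those of the orbits $O''\subset V_2$ over $O$. By
(S4), they are the row and column sums of a matrix with entries
$\gamma(O',O'')\in P$. Let $c_2>0$ be a lower bound for all the functions
$\hat\gamma(O',O'')$, for all $O$.

Let $0<\delta<c_2$. By (S3), choose $y(O',O'')\in K$ with
\[
\bigl\|\gamma(O',O'')-|O'\times_OO''|\;y(O',O'')\bigr\|<\delta.
\]
Let $b\colon V_3\to K$ be equal to $y(O',O'')$ on $O'\times_OO''$. Then $b$ is
invariant, and $\hat b(v)\ge(c_2-\delta)/|V_3|$ for all $v\in V_3$.

Let $a_i$ be $w_i$ minus the $i$-th marginal of $b$. The functions $a_1$ and
$a_2$ are invariant and have the same push-forward to $V_0$. The sum of $a_i$
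over any orbit has norm at most $|V_3|\delta$, hence so does each value of
$a_i$. The invariant function $w_3=b+J(a_1,a_2)$ has marginals $w_1$ and $w_2$,
and
\[
\hat w_3(v)\ge(c_2-\delta)/|V_3|-c_1|V_3|\delta\qquad(v\in V_3).
\]
For small $\delta$ this bound is positive, so $w_3$ takes values in $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We check the hypotheses of Lemma~\ref{lem:crit}. By Lemma~\ref{lem:periodic} it
suffices to do so for periodic diagrams.

If all orbits of a periodic diagram have sizes divisible by $d$, then $u\in dK$.
So, by \eqref{eq:R}, the morphism onto the one-vertex diagram is always
primitive. By Lemma~\ref{lem:amalg}, any two periodic diagrams have a common
refinement.

Now fix a periodic diagram $D$. Let $O$ be one of its orbits, and let $x$ be the
weight of a point of $O$. Apply Lemma~\ref{lem:tower} with $A=X$ and a non-empty
clopen set $C$ of measure $x$. We obtain $x_1,\dots,x_k\in P$ such that
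\[
x=x_1+\dots+x_k\qquad\text{and}\qquad u\in\ZZ x_1+\dots+\ZZ x_k.
\]
Replace $O$ by $k$ copies of itself, with weights $x_1,\dots,x_k$. Doing this
for every orbit gives a refinement $D'$ of $D$.

Let $D_1$ be a periodic refinement of $D'$, and suppose $d$ divides the degrees
of all orbits of $D_1$ over $O$. Summing the weights in the fibre over a point
of the $j$-th copy of $O$ gives $x_j\in dK$. Hence $u\in dK$, and $d$ is
invertible in $R$. So the composite $D_1\to D$ is primitive. By
Lemma~\ref{lem:amalg}, any two periodic refinements of $D'$ can be amalgamated
over $D$.
\end{proof}

\section{Torsion and generic pairs}\label{sec:torsion}

The assumption on torsion in Theorem~\ref{thm:finite} cannot be dropped when
$n\geq2$. The proof uses a principle familiar from Doucha's work on generic
actions \cite{Do}: near a generic tuple, the subshift coded by a fixed partition
has to stabilise. We apply this principle to the measure carried by the subshift.

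\begin{theorem}\label{thm:torsion}
If $\Delta\ne\varnothing$ and $K$ is not torsion-free, then $H$ has no generic
pair.
\end{theorem}

\begin{proof}
Let $t\in K$ have finite order $p\ge2$. Choose $x\in P$ of small norm. By (S1),
there is a partition
\[
\cP=\{A_0,\dots,A_{p-1},B_0,\dots,B_{p-1},C\}
\]
of $X$ with $m(A_i)=x$ and $m(B_i)=x+t$. The sets $A=\bigcup_iA_i$ and
$B=\bigcup_iB_i$ have the same measure. So, by (S2), the open set
\[
U=\{(g_1,g_2)\in H^2\colon g_1A_i=A_{i+1},\ g_1B_i=B_{i+1}\ (i\bmod p),\
g_2A=B\}
\]
is non-empty.

A pair $g$ defines an action of $\FF_2$ on $X$. The \emph{name} of a point $\xi$
is the element of $\cP^{\FF_2}$ whose value at $\gamma$ is the cell containing
$\gamma\xi$. For a clopen set $Z\subset\cP^{\FF_2}$, let $\phi_Z(g)\in K$ be the
measure of the set of points with name in $Z$. Each $\phi_Z$ is locally constant
on $H^2$ and invariant under conjugation by $H_\cP$.

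Suppose there is a generic pair. By Theorem~\ref{thm:ros}, all the functions
$\phi_Z$ are constant on some set $U(D,\cA)\subset U$, where $\cA$ refines
$\cP$. Each vertex of $D$ determines a cell of $\cP$, so the points of finite
sets over $D$ have names as well. Let $\cN$ be the set of all these names.

\emph{Step 1: $\cN$ is finite.} The names of a transitive finite set over $D$
form one finite orbit of the shift. If $\cN$ is infinite, there are infinitely
many transitive finite sets over $D$ with pairwise disjoint sets of names. Their
count vectors lie in a group of finite rank, so they satisfy a non-trivial
integer relation. Collecting the positive and the negative terms, we get two
finite sets $Y^+$ and $Y^-$ over $D$ with the same count vector $z$ and with
disjoint sets of names. Choose a clopen set $Z$ that contains the names of $Y^+$
and none of the names of $Y^-$.

Take $\eps\in P$ so small that $w-z\eps\in P^I$. Let $D^\pm$ be the disjoint
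union of the graph of $D$, weighted by $w-z\eps$, and of $Y^\pm$, weighted by
$\eps$. Both are refinements of $D$. The sets $Y^+$ and $Y^-$ have equally many
points over each vertex, so a single frame $\cA'$ refining $\cA$ serves for both
diagrams. Pick $g^\pm\in U(D^\pm,\cA')\subset U(D,\cA)$. Both pairs preserve the
union of the cells that come from the first summand. By fullness, we may assume
that they agree on this union. All points in the cell of $y\in Y^\pm$ have,
under $g^\pm$, the same name as $y$. Therefore
\[
\phi_Z(g^+)-\phi_Z(g^-)=|Y^+|\,\eps\ne0,
\]
a contradiction.

\emph{Step 2: for $g\in U(D,\cA)$, the name of each $\xi\in X$ lies in $\cN$.}
For $r\ge0$ let $\cP_r$ be the common refinement of the partitions
$\gamma^{-1}\cP$ with $|\gamma|\le r$. Fix $r$. Let $D'$ be the diagram of $g$ on
a partition $\cA'$ that refines both $\cA$ and $\cP_r$. Any $\nu\in\Delta$ gives
a strictly positive real solution of the equations \eqref{eq:balance} for $D'$.
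These equations have integer coefficients, so they also have a strictly positive
integer solution. It is the count vector of a finite set $(Y,\theta)$ over $D'$
with $\theta$ onto. This is also a finite set over $D$. Choose $y\in Y$ with
$\xi\in A'_{\theta(y)}$.

We claim that, for $|\gamma|\le r$, the point $\gamma\xi$ and the cell
$A'_{\theta(\gamma y)}$ lie in the same cell of $\cP_{r-|\gamma|}$. Use
induction on $|\gamma|$. Let $s$ be a generator or its inverse, with
$|s\gamma|=|\gamma|+1\le r$. Some $\xi'\in A'_{\theta(\gamma y)}$ satisfies
$s\xi'\in A'_{\theta(s\gamma y)}$. Since $\xi'$ and $\gamma\xi$ share a cell of
$\cP_{r-|\gamma|}$, their images under $s$ share a cell of
$\cP_{r-|\gamma|-1}$. This proves the claim.

So the names of $\xi$ and $y$ agree on the ball of radius $r$. As $r$ is
arbitrary and $\cN$ is finite, the name of $\xi$ belongs to $\cN$.

\emph{Step 3.} Fix $g\in U(D,\cA)$. By the first two steps, the points of $X$
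with a given name form a clopen set, and these sets form a finite partition
$\mathscr Q$. It refines $\cP$ and is permuted by $\FF_2$. Let $O$ be an orbit
of cells of $\mathscr Q$, and let $k$ and $l$ be the numbers of its cells inside
$A_0$ and $B_0$. Using $g_1$, we see that $O$ has $pk$ cells inside $A$ and $pl$
cells inside $B$. Using $g_2$, we get $pk=pl$, so $k=l$. All cells in $O$ have
the same measure. Summing over the orbits gives $m(A_0)=m(B_0)$, that is, $t=0$.
This is a contradiction.
\end{proof}

\section{Groups without invariant probability measures}\label{sec:infinite}

In this section $\Delta=\varnothing$, so $P=K$ and weights are subject to no
positivity condition. All diagrams are $1$-diagrams, that is, directed graphs
with a $K$-valued circulation of total mass $u$. The first result develops the
product construction in \cite[Theorem~8.18]{N}.

\begin{proposition}\label{pro:infdense}
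If \Div\ holds, then $H$ has the Rokhlin property.
\end{proposition}

\begin{proof}
Let $D_1$ and $D_2$ be diagrams. Each $D_i$ contains a directed cycle, so the
total masses of its integer circulations form a group $d_i\ZZ$ with $d_i\ge1$.
The weight $w_i$ is a $K$-linear combination of integer circulations, so
$u\in d_iK$. By \eqref{eq:R}, $D_i$ carries an $R$-valued circulation $\rho_i$
of total mass $1$.

Consider the product graph, whose edges are the pairs $(e_1,e_2)$ of edges of
$D_1$ and $D_2$. Put
\[
w(e_1,e_2)=\rho_2(e_2)w_1(e_1)+\rho_1(e_1)w_2(e_2)-\rho_1(e_1)\rho_2(e_2)u.
\]
Each term is a product of circulations, so $w$ is a circulation. Its marginals
are $w_1$ and $w_2$. We have obtained a common refinement, and
Lemma~\ref{lem:crit} applies.
\end{proof}

If $K=0$, then (S2) gives $H=\Homeo(X)$. This is the only case with a co-meager
class.

\begin{theorem}\label{thm:infinite}
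If $\Delta=\varnothing$ and $K\ne0$, then $H$ does not have the strong Rokhlin
property.
\end{theorem}

\begin{proof}
Fix a non-zero $a\in K$ and a partition $\cP=\{A,A',B,C\}$ of $X$ with $m(A)=a$
and $m(A')=-a$. Put $Y=A\cup A'\cup B$. We have $m(Y)=m(B)$, so by (S2) the open
set
\[
U=\{g\in H\colon gY=B\}
\]
is non-empty. For $g\in U$ the set $Y$ is forward invariant, and orbits enter it
through $A$ or $A'$.

For a prime $q$ and $j\in\{0,1\}$, let $S(q,j)$ be the set of all $g\in U$ for
which there are a clopen set $Z$ with $A\cup A'\subset Z\subset Y$ and a
continuous map $f\colon Z\to\ZZ/q\ZZ$ such that
\[
gZ=Z\setminus(A\cup A'),\qquad f\circ g=f+1,\qquad f|_A=0,\qquad f|_{A'}=j.
\]
These sets are open and invariant under conjugation by $H_\cP$.

\emph{Step 1: $S(q,0)\cap S(q,1)=\varnothing$.} Suppose $g$ lies in both sets,
with witnesses $(Z_0,f_0)$ and $(Z_1,f_1)$. The clopen set
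\[
F=\{\xi\in Z_0\cap Z_1\colon f_0(\xi)=f_1(\xi)\}
\]
contains $A$ and is disjoint from $A'$. Clearly $gF\subset F\setminus A$. If
$\xi\in F\setminus A$, then $g^{-1}\xi\in Z_0\cap Z_1$, and so $g^{-1}\xi\in F$.
Thus $gF=F\setminus A$, which gives $m(A)=0$. This is a contradiction.

By Theorem~\ref{thm:ros}, it remains to prove that every non-empty open subset
of $U$ meets both $S(q,0)$ and $S(q,1)$ for some $q$. So let
$U(D,\cA)\subset U$, with $\cA$ refining $\cP$. Fix a prime $q>|V|$ and
$j\in\{0,1\}$. We shall refine $D$.

\emph{Step 2: the graph.} Let $V_A,V_{A'},V_B,V_C,V_Y$ be the sets of vertices
whose cells lie in the indicated sets. Call the elements of $V_A\cup V_{A'}$
\emph{entries}. An edge starts in $V_Y$ iff it ends in $V_B$. For each
$v\in V_Y$ choose an edge $v\to\sigma(v)$; we call these edges
\emph{$\sigma$-edges}. They form finitely many disjoint directed cycles, the
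\emph{$\sigma$-cycles}, and $V_Y$ is the disjoint union of their basins under
$\sigma$.

On $V_Y\times\ZZ/q\ZZ$ draw an edge $(v,i)\to(v',i+1)$ for each edge $v\to v'$
and each $i$. Let $\tilde V$ be the set of vertices that can be reached, by a
directed path of length $\ge0$, from
\begin{itemize}
\item $V_A\times\{0\}$, or $V_{A'}\times\{j\}$, or
\item a vertex $(v,i)$ such that $v$ lies on a directed cycle in $V_Y$.
\end{itemize}
Each entry has exactly one lift in $\tilde V$, because no edge from $V_Y$ ends
at an entry. Every $v\in V_Y$ has at least one lift. Indeed, walking backwards
from $v$ we either reach an entry or close a cycle in $V_Y$.

The graph $D'$ has as vertices $V_C$, $\tilde V$, and one extra copy of each
$\sigma$-cycle. Its edges are:
\begin{itemize}
\item the edges of $D$ that start in $V_C$, where an edge ending at an entry now
ends at the lift of that entry;
\item all the edges drawn above that start in $\tilde V$;
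\item the edges of the extra cycles.
\end{itemize}
Every vertex of $D'$ has an incoming and an outgoing edge. The natural map
$\pi\colon D'\to D$ is onto on edges.

We shall use the following fact: \emph{the preimage in $\tilde V$ of the basin
of a $\sigma$-cycle is connected by lifts of $\sigma$-edges.} Indeed, such lifts
lead from any point of this preimage to the preimage of the cycle. The latter is
a single cycle, since $q$ does not divide the length of the $\sigma$-cycle.

\emph{Step 3: the weights.} For each edge $e$ of $D$ choose one lift outside the
extra cycles and give it the weight $w(e)$. Give all other edges the weight $0$,
and call this function $w_0$. Let $\partial w_0$ be the incoming sum minus the
outgoing sum. Since $\pi_*w_0=w$ is a circulation, $\partial w_0$ vanishes
outside $\tilde V$ and has sum zero over the preimage of each basin.

On a connected graph, a $K$-valued function on the vertices with sum zero is the
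boundary of a function on the edges. So there is a function $w_1$, supported on
the lifts of $\sigma$-edges in $\tilde V$, with $\partial w_1=-\partial w_0$.
Then $w_0+w_1$ is a circulation, and $\pi_*w_1$ is a circulation supported on
the $\sigma$-edges. Such a circulation vanishes off the $\sigma$-cycles and is
constant on each of them. Give the edges of each extra cycle the negative of the
corresponding constant. Together with $w_0+w_1$, this defines a circulation $w'$
with $\pi_*w'=w$. Hence $D'$ is a diagram and $\pi$ is a morphism.

\emph{Step 4.} By Lemma~\ref{lem:real}, there is
$g\in U(D',\cA')\subset U(D,\cA)$ for a suitable frame $\cA'$. Let $Z$ be the
union of the cells indexed by $\tilde V$, and let $f=i$ on the cell of $(v,i)$.
Edges starting in $\tilde V$ end at vertices of $\tilde V$ that are not lifts of
entries, and all edges ending at those vertices start in $\tilde V$. So
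$gZ=Z\setminus(A\cup A')$. The conditions on $f$ hold by construction. Thus
$g\in S(q,j)$, as required.
\end{proof}

\section{The classification and its applications}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(A) The conditions are necessary by Theorem~\ref{thm:comparison} and
Proposition~\ref{pro:div}. They are sufficient by Theorem~\ref{thm:finite} if
$\Delta\ne\varnothing$, and by Proposition~\ref{pro:infdense} otherwise.

(B) Assume $H$ has the Rokhlin property, so that comparison and \Div\ hold. If
$\Delta\ne\varnothing$, Theorem~\ref{thm:finite} gives a co-meager class. If
$\Delta=\varnothing$ and $K\ne0$, there is none, by Theorem~\ref{thm:infinite}.
In the remaining case $H=\Homeo(X)$. This group has $K=0$, and it has ample
generics by \cite{Kw}.

(C) Clearly (ii) implies (i). A co-meager orbit in $H^2$ projects onto a
co-meager conjugacy class. So (i) implies (iii), by (B) and
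Theorem~\ref{thm:torsion}. Next, (iii) implies (ii), by (A), (B),
Theorem~\ref{thm:finite} and \cite{Kw}.

Let $h$ be a minimal homeomorphism. The group $\overline{[[h]]}$ has an
invariant measure, and it has comparison by \cite[Lemma~2.5]{GW}. Its group of
coinvariants is the dimension group $K^0(X,h)$, which is torsion-free. So (iv)
implies (iii).

Finally, assume (iii) and $H\ne\Homeo(X)$. Then $\Delta\neq\varnothing$. As in
the proof of Lemma~\ref{lem:periodic}, $(K,P\cup\{0\},u)$ is a dimension group.
It is simple, and it is not cyclic by (S3). By the realisation theorem of
Herman, Putnam and Skau \cite{HPS}, it is isomorphic to $K^0(X,h)$ for some
minimal $h$. By Proposition~\ref{pro:structure}, both $H$ and $\overline{[[h]]}$
are then automorphism groups of homogeneous $K$-valued measures with trinary
spectrum $\{(x,y,z)\in P^3\colon x+y+z=u\}$. Two such measures are conjugate
\cite[Theorems~2.4 and~2.5]{N}, and (iv) follows.
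\end{proof}

In the next result the measure need not be homogeneous. Part (a) combines known
theorems, and part (b) is the new statement.

\begin{corollary}\label{cor:prob}
Let $\mu$ be a Borel probability measure on $X$ such that $H=\Aut(\mu)$ acts
minimally.
\begin{enumerate}[\upshape(a)]
\item $H=\overline{[h]}$ for some minimal homeomorphism $h$ iff $H$ has
comparison.
\item If $H$ has the Rokhlin property, then it is of this form and has ample
generics.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume comparison. The set $\Delta$ is non-empty, compact and convex, and its
members are full and non-atomic. If $\nu(A)<\nu(B)$ for all $\nu\in\Delta$, then
$B$ has a clopen subset $C$ with $\nu(C)=\nu(A)$ for all $\nu\in\Delta$. By
\cite{IM17,Me19}, a set with these properties is the set of invariant measures
of some minimal homeomorphism $h$. By \cite{GPS}, $\overline{[h]}$ is the group
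of all homeomorphisms that preserve every member of $\Delta$. This group
contains $H$, and it is contained in $\Aut(\mu)=H$ because $\mu\in\Delta$. The
converse implication in (a) is \cite[Lemma~2.5]{GW}.

For (b), comparison holds by Theorem~\ref{thm:comparison}. By
Theorem~\ref{thm:main}, we only need to show that $K$ is torsion-free. By (S1)
and (S3), a torsion element has the form $m(A)-m(B)$, where $\nu(A)=\nu(B)$ for
all $\nu\in\Delta$. By \cite{GW} (see \cite[Theorem~7.11]{N}), some element of
$[h]\subset H$ maps $A$ onto $B$. So $m(A)=m(B)$.
\end{proof}

Glasner and Liu \cite[Theorem~A]{GL} proved that every Cantor action of a
countably infinite amenable group has comparison. Theorem~\ref{thm:main}
therefore gives

\begin{corollary}\label{cor:amen}
Let a countable amenable group $\Gamma$ act minimally on $X$, with group of
coinvariants $K$. For $\overline{[[\Gamma]]}$, both the Rokhlin property and the
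strong Rokhlin property are equivalent to \Div. This group has ample generics
iff \Div\ holds and $K$ is torsion-free.
\end{corollary}

For instance, let $h$ be a homeomorphism all of whose non-zero powers are
minimal. An identity $1=pf+\varphi\circ h-\varphi$ in $C(X,\ZZ)$ would make
$\varphi\bmod p$ a non-constant $h^p$-invariant function. So \Div\ holds
vacuously, and $\overline{[[h]]}$ has ample generics.

\begin{example}\label{exm:filling}
Let $G$ be a countable Abelian group. A $G$-valued measure $\mu$ is
\emph{$G$-filling} if every non-empty clopen set has non-empty proper clopen
subsets of every measure. Such a measure is supersolid \cite[Section~5]{N}, and
$(K,u)=(G,\mu(X))$ for $H=\Aut(\mu)$ \cite[Corollary~7.15]{N}. Any non-empty
clopen set contains disjoint copies of finitely many prescribed proper clopen
sets. So $\Delta=\varnothing$ and comparison holds. Thus $\Aut(\mu)$ has the
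Rokhlin property iff $(G,\mu(X))$ satisfies \Div, and it has the strong Rokhlin
property iff $G=0$.

In particular, every $\QQ$-filling measure has the Rokhlin property, as shown in
\cite[Theorem~8.18]{N}, and none has the strong Rokhlin property.
\end{example}

\begin{example}\label{exm:torsion}
Let $\mu_1$ be the good measure with clopen values $\QQ\cap[0,1]$, and let
$\mu_2$ be a $\ZZ/2\ZZ$-filling measure with $\mu_2(X)=1$. By
\cite[Propositions~4.4 and~4.7]{N}, they can be positioned so that
$\mu=(\mu_1,\mu_2)$ is supersolid and its trinary spectrum consists of all
triples from $Q=\QQ_{>0}\times\ZZ/2\ZZ$ with sum $(1,1)$. Let $H=\Aut(\mu)$.

For a non-empty proper clopen set $A$, the value $m(A)$ depends only on
$\mu(A)$, and this dependence is additive. Since $Q$ has refinement, it extends
to a homomorphism $\QQ\times\ZZ/2\ZZ\to K$, which is inverse to the one induced
by $\mu$. So $K=\QQ\times\ZZ/2\ZZ$, $u=(1,1)$, $\Delta=\{\mu_1\}$ and $P=Q$.
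Comparison and \Div\ are now clear. Thus $H$ has a co-meager conjugacy class but
no generic pair.

Here $K$ is a ring with unit $u$, and $P$ is closed under multiplication. So the
product of two $n$-diagrams is a common refinement of them (cf.\
\cite[Lemma~8.11]{N}), and $H^n$ has a dense orbit for every $n$.
\end{example}

The remaining problem of \cite{N} concerns measures whose groups need not act
minimally, and it has a short direct solution. Let $G$ be a countable densely
ordered Abelian group. A $G$-valued measure $\mu$ is \emph{good-like} if it is
positive on non-empty clopen sets and every clopen set $A$ has clopen subsets of
all measures between $0$ and $\mu(A)$. It has the \emph{hereditary Rokhlin
property} if $\Aut(\mu|_A)$ has the Rokhlin property for every non-empty clopen
set $A$.

\begin{proposition}\label{pro:goodlike}
Let $\mu$ be a good-like measure whose values generate $G$. Put $\Omega=\mu(X)$
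and $G_0=\{g\in G\colon N|g|<\Omega\text{ for all }N\ge1\}$. Then $\mu$ has the
hereditary Rokhlin property iff $G$ is divisible, or $G_0$ is divisible and
$G=\ZZ\Omega\oplus G_0$.
\end{proposition}

\begin{proof}
Assume the hereditary Rokhlin property. If $0<Ng\le\Omega$, then $g\in NG$, by
\cite[Lemma~8.10]{N} applied to a clopen set of measure $Ng$. Call $g$
\emph{small} if $0<2g\le\Omega$. A small element can be halved repeatedly. Given
$N$, apply the previous remark to $g/2^k$ with $2^k\ge N$; it follows that every
small $g$ lies in $NG$. In particular, $G_0$ is divisible.

If some small $g$ is not in $G_0$, then every element of $[0,\Omega]$ is a sum of
elements of $[0,g]$, and $G$ is divisible. Otherwise, for each $x\in[0,\Omega]$
one of $x$ and $\Omega-x$ lies in $G_0$, and $G=\ZZ\Omega\oplus G_0$.

Conversely, let $A$ be a non-empty clopen set. The measure $\mu|_A$ is
good-like. If $G$ is divisible, or if $\mu(A)\in G_0$, then
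\cite[Theorem~9.9]{N} gives the Rokhlin property. It remains to consider
$G=\ZZ\Omega\oplus G_0$ and $\mu(A)\in\Omega+G_0$. By \cite[Proposition~9.3 and
Lemma~9.6]{N}, we must find a common refinement of two finite unions of
positively weighted cycles, each of total mass $\mu(A)$. In each union exactly
one vertex has weight outside $G_0$, so it is a fixed point. Let
$\alpha,\beta\in G_0$ be the total masses of the other cycles in the two unions.
All these other cycles, together with a fixed point of weight
$\mu(A)-\alpha-\beta$, form a common refinement.
\end{proof}

Two natural questions are not settled by Theorem~\ref{thm:main}.

\begin{problem}
For which minimal closed full groups $H$ does $H^2$ have a dense orbit?
\end{problem}

\begin{problem}
Is there a similar classification for closed full groups whose action is only
topologically transitive?
\end{problem}

\begin{thebibliography}{99}

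\bibitem{Ak} E.~Akin, \emph{Good measures on Cantor space}, Trans. Amer. Math.
Soc. 357 (2005), 2681--2722.

\bibitem{AGW} E.~Akin, E.~Glasner and B.~Weiss, \emph{Generically there is but
one self homeomorphism of the Cantor set}, Trans. Amer. Math. Soc. 360 (2008),
3613--3630.

\bibitem{AP} P.~Ara and E.~Pardo, \emph{Refinement monoids with weak
comparability and applications to regular rings and $C^*$-algebras}, Proc. Amer.
Math. Soc. 124 (1996), 715--720.

\bibitem{BMT} I.~Ben Yaacov, J.~Melleray and T.~Tsankov, \emph{Metrizable
universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct.
Anal. 27 (2017), 67--77.

\bibitem{BP} P.~Boldrini and A.~Prasad, \emph{Topologically free minimal actions
without dynamical comparison}, arXiv:2607.01896.

\bibitem{Do} M.~Doucha, \emph{Strong topological Rokhlin property, shadowing,
and symbolic dynamics of countable groups}, arXiv:2211.08145.

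\bibitem{DKMN} M.~Doucha, D.~Kwietniak, M.~Malicki and P.~Niemiec,
\emph{Automorphism groups of measures on the Cantor space. Part I: Good measures
and Rokhlin properties}, arXiv:2501.17098.

\bibitem{EHS} E.~G.~Effros, D.~E.~Handelman and C.-L.~Shen, \emph{Dimension
groups and their affine representations}, Amer. J. Math. 102 (1980), 385--407.

\bibitem{GPS} T.~Giordano, I.~F.~Putnam and C.~F.~Skau, \emph{Full groups of
Cantor minimal systems}, Israel J. Math. 111 (1999), 285--320.

\bibitem{GL} E.~Glasner and C.~Liu, \emph{Comparison and almost finiteness for
actions of amenable groups}, arXiv:2609.23702.

\bibitem{GW} E.~Glasner and B.~Weiss, \emph{Weak orbit equivalence of Cantor
minimal systems}, Internat. J. Math. 6 (1995), 559--579.

\bibitem{HPS} R.~H.~Herman, I.~F.~Putnam and C.~F.~Skau, \emph{Ordered Bratteli
diagrams, dimension groups and topological dynamics}, Internat. J. Math. 3
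(1992), 827--864.

\bibitem{IM16} T.~Ibarluc\'ia and J.~Melleray, \emph{Full groups of minimal
homeomorphisms and Baire category methods}, Ergodic Theory Dynam. Systems 36
(2016), 550--573.

\bibitem{IM17} T.~Ibarluc\'ia and J.~Melleray, \emph{Dynamical simplices and
minimal homeomorphisms}, Proc. Amer. Math. Soc. 145 (2017), 4981--4994.

\bibitem{KR} A.~S.~Kechris and C.~Rosendal, \emph{Turbulence, amalgamation, and
generic automorphisms of homogeneous structures}, Proc. London Math. Soc. (3) 94
(2007), 302--350.

\bibitem{Kw} A.~Kwiatkowska, \emph{The group of homeomorphisms of the Cantor set
has ample generics}, Bull. London Math. Soc. 44 (2012), 1132--1146.

\bibitem{Me19} J.~Melleray, \emph{Dynamical simplices and Fra\"iss\'e theory},
Ergodic Theory Dynam. Systems 39 (2019), 3111--3126.

\bibitem{Me} J.~Melleray, \emph{Clopen type semigroups of actions on
$0$-dimensional compact spaces}, arXiv:2210.13203.

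\bibitem{N} P.~Niemiec, \emph{Automorphism groups of measures on the Cantor
space. Part II: Abstract homogeneous measures}, arXiv:2506.20797.

\end{thebibliography}

\end{document}
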